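\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^2}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\BC}{\mathcal{B}}
\newcommand{\Pic}{\mathcal{P}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\numberwithin{equation}{section}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lmm}[thrm]{Lemma}
\newtheorem{prpstn}[thrm]{Proposition}
\newtheorem{hpthss}{Hypothesis}
\theoremstyle{remark}
\newtheorem{rmrk}[thrm]{Remark}

\begin{document}
\title[Inverse scattering by mixed obstacles]{Inverse scattering by mixed obstacles: absorption, coercivity and failure of the factorisation method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Kirsch's factorisation method for three-dimensional obstacles made of a sound-soft and a sound-hard part, with exact full-aperture data. Its validity in this setting is a long-standing question, which we answer in the negative. We first combine an artificial absorption with a G{\aa}rding inequality to obtain a coercivity estimate for the indefinite far-field operator. Then we construct incident waves whose reflections on the two parts almost cancel. Finally, for every wave number and every finite $q\ge2$, we obtain a non-resonant obstacle of class $C^q$, with one component of each type, whose Picard series diverges at every point of the sound-soft component.
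\end{abstract}
\maketitle

\section{Introduction}

Sampling methods recover the shape of a scatterer by testing the points of space one at a time, without solving any direct problem~\cite{CoKr19}. The factorisation method of Kirsch~\cite{Kirs98} stands out because its test is exact. For a sound-soft obstacle, and away from interior resonances, a point lies inside if and only if a Picard series built on the eigensystem of the far-field operator~$F$ converges. The same statement, with the same series, holds for a sound-hard obstacle. The user therefore need not know which boundary condition is present.

\medbreak

This article is concerned with obstacles on which both conditions are present. In the factorisation of~$F$, the two parts then contribute with opposite signs, and the coercivity on which Kirsch's proof rests is lost. Numerical experiments are favourable, but the validity of the test is left open in the monograph of Kirsch and Grinberg~\cite[Ch.~3]{KiGr08}. The published results known to us change the algorithm instead. Grinberg and Kirsch~\cite{GrKi04} modify $F$ by means of regions which are known beforehand to separate the two parts; see also~\cite{Furu19}. Albicker and Griesmaier~\cite{AlGr20} replace the series with monotonicity tests. Recent work on the series itself~\cite{PeLe26} treats a single type of boundary condition. The situation is similar in impedance tomography~\cite{Schm09}, where Harrach and Ullrich~\cite{HaUl13} name the indefinite case as one of two major unsolved problems of the method.

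\medbreak

We shall prove that the test is false for mixed obstacles in~$\R^3$. For every wave number and every integer $q\ge2$, there is a non-resonant obstacle of class~$C^q$ whose Picard series diverges at \emph{every} point of the sound-soft part (Theorem~\ref{thm-main}). The method thus misses that part entirely. Each of the two parts may be taken connected. The classical theory is set in Lipschitz or $C^2$ domains, so the question is settled in the generality in which it was asked, and no finite amount of extra smoothness restores the test. Our construction does not reach $C^\infty$ boundaries.

\medbreak

The analytical tool echoes an idea from plasma physics. Back, Hattori, Labrunie, Roche and Bertrand~\cite{BHL+15} deal with a dielectric tensor which is normal, and whose eigenvalues have real parts of both signs. Absorption makes the imaginary parts positive. Following S\'ebelin \emph{et al.}, they use this to control the lower-order term in a G{\aa}rding inequality, and obtain coercivity whatever the signs of the real parts. The damped operator $F+\ii t$, $t>0$, has the same spectral structure as their tensor. Their coercivity theorem does not apply as it stands, because here the G{\aa}rding inequality holds for a shape derivative of~$F$, and not for $F$ itself. A similar mechanism operates, however, after averaging over a small displacement of the boundary. We need it because the relevant eigenvalues of~$F$ are super-exponentially small, whereas asymptotic expansions leave errors of polynomial size. Coercivity makes such errors harmless.

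\medbreak

The article is organised in four further sections. In~\S\ref{sec-model} we describe the scattering problem, the test, and a class of obstacles which touch a cylinder along alternately soft and hard bands. The coercivity estimate is proved in~\S\ref{sec-coer}. The averaging used there is of the kind introduced by Birman--Solomyak~\cite{BiSo75} and Wegner~\cite{Wegn81}.

\smallbreak

In~\S\ref{sec-waves} we construct incident waves which scatter very little. A wave of high angular order only sees the bands, and we adjust their widths so that the leading moments of the reflected wave cancel. This realises, in a scattering problem, the phenomenon behind an abstract example of Grubi\v{s}i\'c, Kostrykin, Makarov and Veseli\'c on indefinite quadratic forms~\cite[Ex.~2.11]{GKMV13}. Such a wave is exponentially small inside the obstacle, so it does not yet affect the test. We therefore corrugate one soft band, by a two-scale expansion of the usual rough-boundary type, to couple the wave with a slowly varying interior field. The counterexample follows in~\S\ref{sec-fail} by repeating the construction at higher and higher orders.

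\section{Acoustic scattering: model problem}
\label{sec-model}

\subsection{The far-field operator}
We fix a wave number $k>0$. A \emph{mixed obstacle} is a bounded open set $D=D_s\cup D_h\subset\R^3$ of class~$C^2$ such that $\overline{D_s}\cap\overline{D_h}=\emptyset$ and $\R^3\setminus\overline D$ is connected. Its boundary is $\Gamma=\Gamma_s\cup\Gamma_h$, with outward normal~$\nu$. We set $\BC u=u$ on~$\Gamma_s$ and $\BC u=\partial_\nu u$ on~$\Gamma_h$. The obstacle is \emph{non-resonant} if $k^2$ is neither a Dirichlet eigenvalue of $-\Delta$ in~$D_s$ nor a Neumann eigenvalue in~$D_h$.

``Smooth'' means $C^\infty$. An obstacle is \emph{$C^q$-close} to~$D$ if its parts are $\Phi(D_s)$ and~$\Phi(D_h)$, where $\Phi$ is a diffeomorphism of~$\R^3$ and $\|\Phi-\mathrm{id}\|_{C^q}$ is small. Non-resonance persists under $C^2$-small deformations, by continuity of the eigenvalues.

The inner product $(\cdot\mid\cdot)$ of $L^2(\Sph)$ is linear in its first variable. A density $g\in L^2(\Sph)$ defines the Herglotz wave
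\[
u_g(x)=\int_{\Sph}\ee^{\ii kx\cdot d}g(d)\dd S(d).
\]
The scattered field~$w_g$ is the radiating solution of $(\Delta+k^2)w_g=0$ outside~$\overline D$ such that the total field $U_g=u_g+w_g$ satisfies $\BC U_g=0$. The far-field operator is defined by
\[
w_g(x)=\frac{\ee^{\ii k|x|}}{4\pi|x|}\,(Fg)(\hat x)+O(|x|^{-2}),\qquad \hat x=x/|x|.
\]
We shall use two classical facts~\cite{CoKr19,KiGr08}. First,
\begin{equation}
(Fg\mid f)=\int_\Gamma\bigl(w_g\,\partial_\nu\overline{u_f}-\overline{u_f}\,\partial_\nu w_g\bigr)\dd S .
\label{eq:pair}
\end{equation}
Second, $F$ is compact and $S=I+\ii\gamma F$ is unitary, where $\gamma=k/(8\pi^2)$. Thus $F$ has an orthonormal basis of eigenfunctions~$\psi_n$. Its eigenvalues, ordered by decreasing modulus, satisfy
\begin{equation}
2\,\Im\lambda_n=\gamma|\lambda_n|^2 .
\label{eq:circle}
\end{equation}
If $D$ is non-resonant, none of them vanishes: $Fg=0$ gives $\BC u_g=0$ by Rellich's lemma, hence $g=0$.

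\subsection{The sampling test}
The Picard series of a non-resonant obstacle is
\[
\Pic(x)=\sum_n\frac{|(\varphi_x\mid\psi_n)|^2}{|\lambda_n|},\qquad \varphi_x(d)=\ee^{-\ii kx\cdot d}.
\]
It is finite exactly when $\varphi_x$ lies in the range of $|F|^{1/2}=(F^*F)^{1/4}$. Kirsch's theorem~\cite{Kirs98} states that
\begin{equation}
x\in D\iff\Pic(x)<\infty
\label{eq:test}
\end{equation}
if $D_s$ or $D_h$ is empty. Since $u_g(x)=(g\mid\varphi_x)$, the Cauchy--Schwarz inequality gives
\begin{equation}
\Pic(x)\ge\frac{|u_g(x)|^2}{(|F|g\mid g)},\qquad\forall g\ne0 .
\label{eq:lower}
\end{equation}
We shall make this quotient large by deforming obstacles of the following kind. Cylindrical coordinates are denoted $(r,\theta,z)$.

\begin{hpthss}
\label{hyp:bands}
The mixed obstacle $D$ is smooth, non-resonant, and contained in a cylinder $\{r<a\}$. There are disjoint non-empty open intervals $I_1<\dots<I_p$ such that the \emph{band} $\{r=a,\ z\in I_j\}$ lies in~$\Gamma_s$ for odd~$j$, and in~$\Gamma_h$ for even~$j$. Every component of~$D_s$ carries at least one band.
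\end{hpthss}

\begin{rmrk}
\label{rmq-examples}
A stack of $p$ disjoint coaxial discs with rounded edges has this geometry, and its components are convex. One may also stack $p$ washers, and join the soft ones by one thin tube and the hard ones by another, both running through the central holes. Then $D_s$ and~$D_h$ are connected. In both cases a slight dilation ensures non-resonance.
\end{rmrk}

\subsection{Uniform estimates}
Let $B$ be a ball centred at~$0$ which contains all the obstacles under consideration. We denote by $R_ng$ the difference between $u_g$ and its Taylor polynomial of degree~$n$ at~$0$, as an element of $H^4(B)\subset C^2(\overline B)$. The exponential series shows that the Hilbert--Schmidt norm of~$R_n$ satisfies
\begin{equation}
\|R_n\|_{\mathrm{HS}}\le\ee^{-n}\quad\text{for large }n.
\label{eq:Rn}
\end{equation}

\begin{lmm}
\label{lem-unif}
Let $D^*$ be a smooth mixed obstacle. For the obstacles $D$ in a $C^2$-neighbourhood of~$D^*$, the operator $F$ depends continuously on~$D$ in norm, and the following hold with uniform constants.
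\begin{enumerate}
\item The radiating solution of the exterior problem is bounded in $H^1(B\setminus\overline D)$ by its boundary data in $H^{1/2}(\Gamma_s)\times H^{-1/2}(\Gamma_h)$ and its source in $L^2(B\setminus\overline D)$.
\item $\sup_\Gamma(|U_g|+|\nabla U_g|)\le C\|u_g\|_{C^2(\overline D)}\le Cn^7\bigl(\|u_g\|_{L^2(D)}+\|R_ng\|\bigr)$ for $n\ge1$.
\item $|\lambda_n|\le C\exp(-cn^{1/3})$.
\end{enumerate}
\end{lmm}
\begin{proof}
Truncate the exterior problem with the Dirichlet-to-Neumann map of a large sphere, and pull it back to the exterior of~$D^*$. One obtains a small perturbation of an invertible operator, both in $H^1$ and in $W^{2,4}\subset C^1$. This gives the continuity of~$F$, item~(1), and the first inequality in~(2).

The set $\overline D$ is a union of closed balls of a fixed radius. On such a ball, a polynomial $P$ of degree~$n$ satisfies Markov's inequality $\|\nabla P\|_\infty\le Cn^2\|P\|_\infty$. Hence $|P|\ge\frac12\|P\|_\infty$ on a set of volume~$cn^{-6}$, and $\|P\|_{C^2}\le Cn^7\|P\|_{L^2}$. Taking $P=u_g-R_ng$ completes~(2).

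Finally, replacing $u_g$ with its Taylor polynomial in the boundary data approximates $F$ within $C\ee^{-n}$ by an operator of rank at most~$Cn^3$. As $F$ is normal, (3) follows.
\end{proof}

\section{Absorption and coercivity}
\label{sec-coer}
In this section the soft part expands while the hard part shrinks, except on a very small set. The exception will be needed to preserve Hypothesis~\ref{hyp:bands}. From now on, $m$ is a large integer and constants are independent of~$m$.

\begin{hpthss}
\label{hyp:move}
For each~$m$, $(D_\sigma)_{0\le\sigma\le\delta}$ is a smooth family of smooth mixed obstacles, with $\delta=\delta(m)\in(0,1]$. As $m\to\infty$, they converge in~$C^2$, uniformly in~$\sigma$, to a smooth non-resonant obstacle~$D^*$. The normal velocity~$V_\nu$ of $\partial D_\sigma$ satisfies $|V_\nu|\le C$. Moreover $V_\nu\ge c>0$ on the soft boundary, and $V_\nu\le-c$ on the hard boundary outside a set of area at most $Cm^{-30}$.
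\end{hpthss}

\subsection{Spectral properties of the damped far-field operator}
We omit the index~$\sigma$ when the context is clear. Define the Hermitian operator~$Q$ by
\[
(Qg\mid f)=\int_{\Gamma_s}V_\nu\,\partial_\nu U_g\,\overline{\partial_\nu U_f}
-\int_{\Gamma_h}V_\nu\bigl(\nabla_\Gamma U_g\cdot\overline{\nabla_\Gamma U_f}-k^2U_g\overline{U_f}\bigr).
\]
The maps from $g$ to the boundary values of $U_g$ and $\nabla U_g$ have uniformly bounded kernels. So $Q$ is bounded in trace norm.

\begin{lmm}
\label{lem-hadamard}
The map $\sigma\mapsto F$ is $C^1$ in trace norm, and $\partial_\sigma F=-SQ$.
\end{lmm}
\begin{proof}
We recall the domain derivative of Kirsch and Hettlich~\cite{Kirs93,Hett95}. The far field is $C^1$ in~$\sigma$, and its derivative is the far field of the radiating solution~$w'$ with
\[
w'=-V_\nu\,\partial_\nu U_g\ \text{ on }\Gamma_s,\qquad
\partial_\nu w'=\mathrm{div}_\Gamma(V_\nu\nabla_\Gamma U_g)+k^2V_\nu U_g\ \text{ on }\Gamma_h .
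\]
This applies to plane waves and to their derivatives with respect to the direction. Thus the kernel of~$F$ is $C^1$ in~$\sigma$ with values in $C^\infty(\Sph\times\Sph)$, which gives the first claim.

For smooth~$g$, the stationary phase formula yields
\[
U_g(x)=\frac{2\pi}{\ii k|x|}\Bigl(\ee^{\ii k|x|}(Sg)(\hat x)-\ee^{-\ii k|x|}g(-\hat x)\Bigr)+O(|x|^{-2}),
\]
and the same for~$u_g$ with $I$ in place of~$S$; both expansions may be differentiated radially. Hence $\overline{U_{S^*f}}-\overline{u_f}$ is radiating for smooth~$f$. The Green pairing of two radiating solutions vanishes. So we may replace $\overline{u_f}$ with $\overline{U_{S^*f}}$ in the formula~\eqref{eq:pair} written for~$w'$. The boundary conditions then give $(\partial_\sigma F\,g\mid f)=-(Qg\mid S^*f)$.
\end{proof}

The eigenvalues of $F+\ii t$ have imaginary parts at least~$t$, whatever the signs of their real parts. This gives a bound which deteriorates only logarithmically as the absorption tends to zero.

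\begin{lmm}
\label{lem-average}
Under Hypothesis~\ref{hyp:move}, there holds for $0<t\le1$:
\[
\biggl|\int_0^\delta\sum_n\frac{t\,(Q\psi_n\mid\psi_n)}{|\lambda_n+\ii t|^2}\dd\sigma\biggr|\le C\,(1+|\log t|)^3 .
\]
\end{lmm}
\begin{proof}
As $\Re(1-\ii\lambda_n/t)\ge1$, the principal logarithm defines a $C^1$ function
\[
\Theta(\sigma)=\Im\tr\log(I-\ii F/t)=\sum_n\arg(1-\ii\lambda_n/t).
\]
By Lemma~\ref{lem-unif}(3),
\begin{equation}
|\Theta|\le\frac\pi2\sum_n\min\bigl(1,|\lambda_n|/t\bigr)\le C\,(1+|\log t|)^3 .
\label{eq:count}
\end{equation}
Lemma~\ref{lem-hadamard} gives $\Theta'=-\Im\tr\bigl((F+\ii t)^{-1}SQ\bigr)$. From~\eqref{eq:circle} one computes
\[
\Im\frac{1+\ii\gamma\lambda_n}{\lambda_n+\ii t}=\frac\gamma2-\frac{t+\gamma t^2/2}{|\lambda_n+\ii t|^2}.
\]
Evaluating the trace in the basis~$(\psi_n)$, we find
\[
\Theta'=\Bigl(1+\frac{\gamma t}2\Bigr)\sum_n\frac{t\,(Q\psi_n\mid\psi_n)}{|\lambda_n+\ii t|^2}-\frac\gamma2\tr Q .
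\]
It remains to integrate in~$\sigma$.
\end{proof}

\subsection{G{\aa}rding inequality and coercivity}

\begin{lmm}
\label{lem-garding}
Under Hypothesis~\ref{hyp:move}, there holds for large~$m$ and all $\sigma$,~$g$:
\[
(Qg\mid g)\ge c\,\|u_g\|_{H^1(D_\sigma)}^2-C\,\|Fg\|^2-C\,\|R_{m^2}g\|^2 .
\]
\end{lmm}
\begin{proof}
Set $[g]^2=\|\partial_\nu U_g\|_{L^2(\Gamma_s)}^2+\|U_g\|_{H^1(\Gamma_h)}^2$. Let $G$ be the radiating fundamental solution. By Green's representation formula, the potential
\begin{equation}
\int_{\Gamma_h}U_g\,\partial_\nu G(x,\cdot)-\int_{\Gamma_s}\partial_\nu U_g\;G(x,\cdot)
\label{eq:pot}
\end{equation}
equals $w_g$ outside the obstacle and $-u_g$ inside. Thus $\|u_g\|_{H^1(D_\sigma)}\le C[g]$.

We claim that for each $\epsilon>0$ there is $C_\epsilon$ such that, for large~$m$,
\begin{equation}
\|U_g\|_{L^2(\Gamma_h)}\le\epsilon\,[g]+C_\epsilon\|Fg\| .
\label{eq:ehrling}
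\end{equation}
Otherwise, there are obstacles converging to~$D^*$ and densities with $\|U_g\|_{L^2(\Gamma_h)}=1$, $[g]\le1/\epsilon$ and $Fg\to0$. Pull the two layer densities in~\eqref{eq:pot} back to~$\partial D^*$. A subsequence converges weakly in $L^2\times H^1$, and the limit of the double layer density has $L^2$ norm~$1$. The limit potential has zero far field, so it vanishes outside~$D^*$. Its trace is continuous across~$\Gamma_s^*$, and its normal derivative across~$\Gamma_h^*$. By non-resonance it vanishes in~$D^*$ too. The double layer density is its jump across~$\Gamma_h^*$, hence zero, a contradiction.

Finally, we bound the contribution of the exceptional set by Lemma~\ref{lem-unif}(2) with $n=m^2$:
\[
(Qg\mid g)\ge c\,[g]^2-C\|U_g\|_{L^2(\Gamma_h)}^2-Cm^{-30}m^{28}\bigl([g]^2+\|R_{m^2}g\|^2\bigr).
\]
We conclude by~\eqref{eq:ehrling} with $\epsilon$ small.
\end{proof}

\begin{thrm}
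\label{thm-coer}
Under Hypothesis~\ref{hyp:move}, for every large~$m$ there exists $\sigma\in[0,\delta]$ such that the far-field operator of~$D_\sigma$ satisfies
\begin{equation}
\|u_f\|_{H^1(D_\sigma)}^2\le C\,\frac{m^8}{\delta}\Bigl((|F|f\mid f)+\ee^{-m^2}\|f\|^2\Bigr),\qquad\forall f\in L^2(\Sph).
\label{eq:coer}
\end{equation}
\end{thrm}
\begin{proof}
Let $t_0=\ee^{-m^2}$ and $t_0\le t\le1$. Absorption controls the lower-order terms in the G{\aa}rding inequality. Indeed, $|\lambda_n+\ii t|^2\ge|\lambda_n|^2+t^2$, so \eqref{eq:Rn} and~\eqref{eq:count} give
\[
\sum_n\frac{t\,\bigl(|\lambda_n|^2+\|R_{m^2}\psi_n\|^2\bigr)}{|\lambda_n+\ii t|^2}\le Cm^6 .
\]
Lemmas \ref{lem-average} and~\ref{lem-garding} now imply
\[
\int_0^\delta\sum_n\frac{t\,\|u_{\psi_n}\|_{H^1(D_\sigma)}^2}{|\lambda_n+\ii t|^2}\dd\sigma\le Cm^6 .
\]
Integrate against $\mathrm{d}t/t$ over $[t_0,1]$, a measure of mass~$m^2$. As the eigenvalues are bounded,
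\[
\int_{t_0}^1\frac{\mathrm{d}t}{|\lambda_n+\ii t|^2}\ge\int_{t_0}^1\frac{\mathrm{d}t}{(|\lambda_n|+t)^2}\ge\frac{c}{|\lambda_n|+t_0}.
\]
Hence $\sum_n\|u_{\psi_n}\|_{H^1(D_\sigma)}^2/(|\lambda_n|+t_0)\le Cm^8/\delta$ for some~$\sigma$. Expanding $f$ in the eigenbasis and applying the Cauchy--Schwarz inequality gives~\eqref{eq:coer}.
\end{proof}

\section{Weakly scattered waves}
\label{sec-waves}
We write $O(m^{-\infty})$ for a quantity which is $O(m^{-n})$ for all~$n$. A family of smooth functions is $\Ot(m^{-n})$ if each of its derivatives, including that of order zero, is bounded by $Cm^{-n}(\log m)^C$, where $C$ may depend on the derivative.

\subsection{Approximation by Herglotz waves}
The next lemma is a quantitative Runge property. The duality argument follows R\"uland and Salo~\cite{RuSa19}, and the passage from far field to near field follows Isakov~\cite{Isak92}.

\begin{lmm}
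\label{lem-runge}
Let the obstacles $D^m$ converge in~$C^2$ to a smooth obstacle, and let $D^m_+$ be the $1/m$-neighbourhood of~$D^m$. Let $(v_m)$ be bounded in $C_c^\infty(\R^3)$, with $(\Delta+k^2)v_m=0$ in~$D^m$. Then there are densities $g_m$ such that
\[
\|g_m\|\le\ee^m,\qquad\|u_{g_m}-v_m\|_{H^1(D^m_+)}=O(m^{-\infty}).
\]
\end{lmm}
\begin{proof}
Let $\mu$ be a linear form of norm at most~$1$ on $H^1(D^m_+)$, viewed as a compactly supported element of $H^{-1}(\R^3)$. Its radiating potential $y=G*\mu$ is bounded in $L^2_{\mathrm{loc}}$. The far field of~$y$ satisfies $\|y_\infty\|=\sup_{\|g\|\le1}|\langle\mu,u_g\rangle|$. By the Hahn--Banach theorem, the distance from~$v_m$ to $\{u_g:\|g\|\le\ee^m\}$ is
\[
\sup_\mu\bigl(|\langle\mu,v_m\rangle|-\ee^m\|y_\infty\|\bigr).
\]
So it is enough to prove $\langle\mu,v_m\rangle=O(m^{-\infty})$ when $\|y_\infty\|\le C\ee^{-m}$.

Expand $y$ in outgoing spherical waves on a fixed, sufficiently distant shell. The term of degree~$l$ is $O(2^{-l})$ in~$L^2$, by the addition theorem for~$G$. It is also $O((Cl+C)^l\ee^{-m})$, by the bound on~$y_\infty$ and the growth of the Hankel functions. Splitting the sum at $l=\sqrt m$ shows that $y=O(\ee^{-c\sqrt m})$ in $L^2$ of the shell.

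We propagate this bound with the three-ball inequality~\cite{ARRV09}: solutions of the Helmholtz equation satisfy
\[
\|y\|_{L^2(B_{2\varrho})}\le C\|y\|_{L^2(B_\varrho)}^{\alpha_0}\|y\|_{L^2(B_{4\varrho})}^{1-\alpha_0}
\]
on concentric balls, with $C$ and $\alpha_0\in(0,1)$ independent of the small radius~$\varrho$. Let $m^{-1/2}\le s\le1$. A point of a bounded set at distance at least~$s$ from~$D^m$ is joined to the shell by a chain of at most $C\log(2/s)$ such balls avoiding~$D^m_+$. Indeed, a bounded number of balls leads to a tubular neighbourhood of the boundary, and one then follows a normal with geometrically decreasing radii. Hence, on bounded subsets of $\{\dist(\cdot,D^m)\ge s\}$, the $L^2$ norm of~$y$ is at most $Cs^{-3/2}\exp(-cs^A\sqrt m)$ for some $A\ge1$.

Take $s=m^{-1/(4A)}$ and write $\langle\mu,v_m\rangle=-\int y\,(\Delta+k^2)v_m$. The region at distance at least~$s$ from~$D^m$ contributes $O(m^{-\infty})$. In the remaining region, $(\Delta+k^2)v_m=O(s^n)$ for every~$n$, by Taylor's formula.
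\end{proof}

\subsection{Cylindrical waves}
Let $s_m=(k/2)^m/m!$. The power series of the Bessel function gives
\begin{equation}
J_m\bigl(kr\sqrt{1-\xi^2}\bigr)=s_m\,(1-\xi^2)^{m/2}\,r^m\,\mathcal J_m(r,\xi),
\label{eq:bessel}
\end{equation}
where $\mathcal J_m$ is real, even in~$\xi$, and equal to $1+\Ot(1/m)$ on bounded sets. We describe $d\in\Sph$ by its azimuth~$\phi$ and its third coordinate~$\xi$. The Jacobi--Anger expansion reads
\begin{equation}
\ee^{\ii kx\cdot d}=\ee^{\ii kz\xi}\sum_{n\in\mathbb Z}\ii^nJ_n\bigl(kr\sqrt{1-\xi^2}\bigr)\ee^{\ii n(\theta-\phi)} .
\label{eq:JA}
\end{equation}
Set $\omega_m=\int_{-1}^1(1-\xi^2)^m\dd\xi$, which is of order~$m^{-1/2}$, and
\[
g^0(d)=(2\pi\ii^ms_m\omega_m)^{-1}(1-\xi^2)^{m/2}\cos m\phi .
\]
The associated Herglotz wave $u^0$ is $r^m\cos m\theta$ times the mean of $\mathcal J_m(r,\xi)\cos(kz\xi)$ for the weight $(1-\xi^2)^m$. It is real, and on bounded sets
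\begin{equation}
u^0=r^m\bigl(1+\Ot(1/m)\bigr)\cos m\theta,\qquad\|g^0\|\le Cm^{1/4}/s_m .
\label{eq:u0}
\end{equation}

Reflected waves will be built from approximate solutions. Fix an accuracy exponent~$N$. For $n\ge m$ and a smooth function $A(z)$, let
\[
W_n[A]=\ee^{\ii n\theta}\sum_{j=0}^{N+1}c_{n,j}\,r^{2j-n}(\partial_z^2+k^2)^jA,\qquad c_{n,0}=1,\quad c_{n,j}=\frac{c_{n,j-1}}{4j(n-j)} .
\]
Thus $c_{n,j}=O(m^{-j})$. When the Helmholtz operator is applied, the sum telescopes:
\begin{equation}
(\Delta+k^2)W_n[A]=c_{n,N+1}\,\ee^{\ii n\theta}\,r^{2N+2-n}(\partial_z^2+k^2)^{N+2}A .
\label{eq:Wres}
\end{equation}

\subsection{Balancing the bands}
\label{sub-balance}
Let $D$ satisfy Hypothesis~\ref{hyp:bands} with $a=1$, and choose $z_j\in I_j$. For small positive half-widths $\ell=(\ell_1,\dots,\ell_p)$, let $I(\ell)$ be the union of the intervals $[z_j-\ell_j,z_j+\ell_j]\subset I_j$, and
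\[
M_l(\ell)=\sum_{j=1}^p(-1)^j\int_{z_j-\ell_j}^{z_j+\ell_j}z^l\dd z,\qquad 0\le l\le p-2 .
\]

\begin{lmm}
\label{lem-moments}
The $M_l$ have a common zero~$\ell^*$, with small positive entries, at which their Jacobian with respect to $(\ell_1,\dots,\ell_{p-1})$ is invertible.
\end{lmm}
\begin{proof}
The function $M_l(sy)/(2s)$ is a polynomial in $(s,y)$, equal to $\sum_j(-1)^jy_jz_j^l$ at $s=0$. For $y_j=\prod_{i\ne j}|z_j-z_i|^{-1}$, this sum is, up to sign, the divided difference of order $p-1$ of~$z^l$. So it vanishes. Its Jacobian in $(y_1,\dots,y_{p-1})$ is a Vandermonde matrix, up to signs. We apply the implicit function theorem and take $s>0$ small.
\end{proof}

We keep $\ell_p=\ell_p^*$, and let the other half-widths vary near those of~$\ell^*$. Let $\mathrm{E}(s)=\ee^{-1/s}$ for $s>0$ and $\mathrm{E}(s)=0$ otherwise. The function
\[
\beta_\ell(z)=\prod_j\mathrm{E}\bigl((z-z_j)^2-\ell_j^2\bigr)
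\]
is smooth in $(z,\ell)$ and vanishes exactly on~$I(\ell)$. Select a soft band, of index~$j_0$. Choose a smooth function $b_1\ge0$, compactly supported in $(z_{j_0},z_{j_0}+\ell_{j_0}^*)$ and equal to~$1$ near a closed interval~$I'$ of positive length. For a small fixed $\eta>0$, set
\[
b(z)=\eta\,\beta_\ell(z)+m^{-2}b_1(z).
\]
Let $D^{m,\ell}$ be the image of~$D$ under $r\mapsto r\ee^{-b(z)}$. Let $D^*$ be its image under $r\mapsto r\exp(-\eta\beta_{\ell^*}(z))$. These maps are cut off far from the obstacle. We take $\eta$ so small that $D^*$ is non-resonant.

Near the cylinder $r=1$, the boundary of~$D^{m,\ell}$ reduces to the graph $r=\ee^{-b(z)}$ over a neighbourhood of~$I(\ell^*)$. Over~$I'$ this graph is a cylinder of radius $\exp(-m^{-2})$, which leaves room for a corrugation. We introduce
\begin{gather*}
\rho=m\bigl(\log r+b(z)\bigr),\qquad Z_m=\{z:\ m\eta\beta_\ell(z)\le\log^2m\},\\
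\Omega_m=\{z\in Z_m,\ \rho\ge-1\},\qquad\Sigma_m=\{z\in Z_m,\ \rho=-1\}.
\end{gather*}
The graph is $\rho=0$, and the surface $\Sigma_m$ lies inside the obstacle. As $|\partial_z^n\beta_\ell|\le C\beta_\ell(1+|\log\beta_\ell|)^{2n}$, we have
\begin{equation}
mb=\Ot(1)\quad\text{on }Z_m .
\label{eq:slow}
\end{equation}

Our approximate reflected waves~$w$ will be given by formulas on~$\Omega_m$, with amplitudes supported inside~$Z_m$. It is understood that they are cut off smoothly between $r=2$ and $r=3$, at an exponentially small cost, and extended by zero outside~$\Omega_m$. They are then smooth except across~$\Sigma_m$. Taking traces from~$\Omega_m$, with $\nu$ pointing away from the axis, we define
\[
e[w](d)=\int_{\Sigma_m}\bigl(w\,\partial_\nu\ee^{-\ii kx\cdot d}-\ee^{-\ii kx\cdot d}\,\partial_\nu w\bigr)\dd S(x).
\]

\begin{prpstn}
\label{pro-balance}
For large~$m$, there exist half-widths $\ell^m\to\ell^*$ and a real function~$w^0$ with the following properties, where $D^m=D^{m,\ell^m}$.
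\begin{enumerate}
\item $(\Delta+k^2)w^0=O(m^{-N})$ on~$\Omega_m$, and $\BC(u^0+w^0)=O(m^{-N})$ in $C^1(\partial D^m)$.
\item For $z\in I'$ and $|\rho|\le1$, there holds $u^0+w^0=\bigl(2\sinh\rho+\Ot(1/m)\bigr)\cos m\theta$, the remainder being a function of~$(\rho,z)$.
\item $\|e[w^0]\|\le Cs_m\,m^{(3-p)/2}$.
\end{enumerate}
\end{prpstn}
\begin{proof}
First let $\ell$ be arbitrary near~$\ell^*$. We seek $w^0=\Re\,W_m[\ee^{-mb}\alpha]$, where $\alpha(z)=\Ot(1)$ is real and supported inside~$Z_m$. By~\eqref{eq:slow},
\begin{equation}
w^0=\ee^{-\rho}\,(\alpha+L\alpha)\cos m\theta ,
\label{eq:w0}
\end{equation}
where $L$ is a differential operator in~$z$ whose coefficients are $\Ot(1/m)$ functions of~$(r,z)$. The bound on $(\Delta+k^2)w^0$ follows from~\eqref{eq:Wres}.

On the surfaces $\rho=\text{const}$ one has $\partial_\nu\dd S=\mathcal N\dd\theta\dd z$, with $\mathcal N=r\partial_r+r^2b'\partial_z$. On the graph $\rho=0$, omitting the factor $\cos m\theta$, both $u^0$ and $m^{-1}\mathcal Nu^0$ are of the form $\ee^{-mb}(1+\Ot(1/m))$ over~$Z_m$. Likewise,
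\[
w^0=\alpha+L_1\alpha,\qquad m^{-1}\mathcal Nw^0=-\alpha+L_2\alpha,
\]
where $L_1$ and $L_2$ have $\Ot(1/m)$ coefficients. Fix $\kappa\in C_c^\infty(-1,1)$ with $0\le\kappa\le1$ and $\kappa=1$ on $[-\frac12,\frac12]$. The cut-off $\kappa_m=\kappa(m\eta\beta_\ell/\log^2m)$ is $\Ot(1)$. Off the part of the graph where $\kappa_m=1$, the boundary satisfies $r^m\le\exp(-\frac12\log^2m)$. So the boundary data of~$u^0$ may be restricted to the graph and multiplied by~$\kappa_m$, with an error $O(m^{-\infty})$.

We invert $I+L_1$ on the soft bands, and $-I+L_2$ on the hard ones, by Neumann series with $N+2$ terms. This gives~(1), with
\[
\alpha=(-1)^j\kappa_m\ee^{-mb}+\Ot(1/m)\quad\text{near the $j$-th band}.
\]
On~$I'$ we have $\alpha=-1+\Ot(1/m)$, whence~(2). The construction is continuous in~$\ell$, with uniform bounds.

By \eqref{eq:bessel} and~\eqref{eq:JA},
\begin{equation}
e[w^0](d)=2(-\ii)^m\,m\,s_m\,(1-\xi^2)^{m/2}\,T_m(\xi;\ell)\cos m\phi ,
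\label{eq:ew0}
\end{equation}
where, setting $Y=r^m\mathcal J_m(r,\xi)\,\ee^{-\ii kz\xi}\cos m\theta$,
\[
T_m(\xi;\ell)=\frac1m\int_{\Sigma_m}\bigl(w^0\mathcal NY-Y\mathcal Nw^0\bigr)\dd\theta\dd z
=2\pi\int\alpha\,\ee^{-mb}\,\ee^{-\ii kz\xi}\dd z+\Ot(1/m).
\]
Now $\kappa_m\ee^{-2mb}$ tends in~$L^1$ to the indicator function of~$I(\ell)$, uniformly in~$\ell$. Hence all $\xi$-derivatives of~$T_m$ are bounded on $[-1,1]$, and
\[
\ii^l\,\partial_\xi^lT_m(0;\ell)\longrightarrow2\pi k^lM_l(\ell),\qquad0\le l\le p-2,
\]
uniformly in~$\ell$. These $p-1$ functions of~$\ell$ are continuous. They are real, because $T_m(-\xi)=\overline{T_m(\xi)}$. By Lemma~\ref{lem-moments} and the stability of the Brouwer degree, they have a common zero $\ell^m\to\ell^*$. Taylor's formula then gives $|T_m(\xi;\ell^m)|\le C|\xi|^{p-1}$. Since $(1-\xi^2)^{m/2}|\xi|^{p-1}\le Cm^{-(p-1)/2}$, item~(3) follows from~\eqref{eq:ew0}.
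\end{proof}

\subsection{Corrugating a soft band}
Let $K$ be a closed ball of radius at most~$1/k$, contained in the component of~$D_s^*$ which carries the band~$j_0$. We first choose the field to be produced on~$K$.

\begin{lmm}
\label{lem-interior}
There exist a smooth real function $\chi(\theta,z)$, supported in $\{z\in I'\}$, and real functions $v_m$, bounded in $C_c^\infty(\R^3)$, such that for large~$m$:
\begin{enumerate}
\item $(\Delta+k^2)v_m=0$ in~$D^m$, and $v_m=0$ in a fixed neighbourhood of~$\overline{D_h^*}$;
\item on $\partial D_s^m$, one has $v_m=\chi$ on $\{\rho=0,\ z\in I'\}$, and $v_m=0$ elsewhere;
\item $v_m\ge1$ on~$K$.
\end{enumerate}
\end{lmm}
\begin{proof}
Consider the solutions of the Helmholtz equation in~$D_s^*$ with smooth Dirichlet data supported in $\{r=1,\ z\in I'\}$. Let $K'\subset D^*_s$ be a slightly larger closed ball, and let $f\in L^2(K')$ be orthogonal to all these solutions. The solution of the homogeneous Dirichlet problem with source~$f$ has zero Cauchy data on a piece of the band. By unique continuation it vanishes outside~$K'$. Thus $f$ is orthogonal to all entire solutions.

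It follows that our solutions approximate $4\cos k(z-z_K)$ in $L^2(K')$, hence uniformly on~$K$, where $z_K$ is the height of the centre of~$K$. As $4\cos1>2$, some real datum~$\chi$ gives a solution larger than~$2$ on~$K$. Solve the Dirichlet problem with this datum in~$D_s^m$. These domains converge to~$D_s^*$ in~$C^\infty$, so the solutions converge with all their derivatives after pull-back. We extend them smoothly and cut them off.
\end{proof}

\begin{prpstn}
\label{pro-ripple}
Let $q\ge2$. There exist smooth obstacles~$\widehat D^m$, converging to~$D^*$ in~$C^q$, and real functions~$w$ with the following properties.
\begin{enumerate}
\item $\widehat D^m$ is obtained from~$D^m$ by moving the surface $\{\rho=0,\ z\in I'\}$ radially by $o(m^{-2})$. In particular $\widehat D^m\subset\{r<1\}$.
\item On~$\Omega_m$, one has $(\Delta+k^2)w=O(m^{-N})$, and the derivatives of~$w$ of order at most~$2$ are $O(m^3)$.
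\item $\BC(u^0+m^{-q}v_m+w)=O(m^{-N})$ in $C^1(\partial\widehat D^m)$.
\item $\|e[w]\|\le Cs_m\,m^{(3-p)/2}$.
\end{enumerate}
\end{prpstn}
\begin{proof}
We work near $z\in I'$, where $b=m^{-2}$ is constant, and for $|\rho|\le1$. Functions are represented by \emph{profiles}, depending on $(\rho,\vartheta,\theta,z)$, $2\pi$-periodic in both angles, and evaluated at $\vartheta=m\theta$. The notation $\Ot$ now refers to these four variables.

For a smooth amplitude $A(\theta,z)=\sum_lA_l(z)\ee^{\ii l\theta}$ supported in $\{z\in I'\}$, and $j\in\{2,3\}$, set
\[
\mathcal W_j[A]=\sum_{|l|\le m/2}\ee^{-(jm+l)/m^2}\,W_{jm+l}[A_l].
\]
The leading part of the $l$-th term has profile $\ee^{j(\ii\vartheta-\rho)}\,\ee^{\ii l\theta-l\rho/m}A_l$. Suppose $A=\Ot(m^{-n})$. The rapid decay of the~$A_l$ shows that $\mathcal W_j[A]$ has profile
\begin{equation}
\ee^{j(\ii\vartheta-\rho)}\bigl(A+\Ot(m^{-n-1})\bigr).
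\label{eq:profile}
\end{equation}
We look for
\[
w=w^0+\Re\,\mathcal W_2[A_2]+\Im\,\mathcal W_3[A_3],
\]
where $A_2(\theta,z)$ and $A_3(\theta,z)$ now denote two real amplitudes, and for a new boundary $\rho=h(m\theta,\theta,z)$. The unknowns $A_2$, $A_3$,~$h$ are to be $\Ot(m^{-q})$ and supported in $\{z\in I'\}$.

Let $\mathcal U$ be the profile of $u^0+m^{-q}v_m+w$, where that of~$v_m$ is taken independent of~$\vartheta$. Let $\mathcal U^0$ be the profile of $u^0+w^0$. By Proposition~\ref{pro-balance}(2),
\begin{equation}
\partial_\rho\mathcal U=2\cosh\rho\,\cos\vartheta+\Ot(1/m).
\label{eq:drho}
\end{equation}
Define the residual $\mathcal E(\vartheta,\theta,z)=\mathcal U|_{\rho=h}-\mathcal U^0|_{\rho=0}$. It is supported in $\{z\in I'\}$. When the three unknowns are zero, it equals~$m^{-q}\chi$.

Assume that $\mathcal E=\Ot(m^{-n})$ for some $n\ge q$. We decompose it as
\[
\mathcal E=A_2'(\theta,z)\cos2\vartheta+A_3'(\theta,z)\sin3\vartheta+2h'(\vartheta,\theta,z)\cos\vartheta .
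\]
Here $A_2'$ and~$A_3'$ are fixed by the conditions $\mathcal E|_{\vartheta=\pm\pi/2}=-A_2'\mp A_3'$. What is left vanishes at the zeros of $\cos\vartheta$, which are simple, so $h'$ is smooth. All three functions are $\Ot(m^{-n})$ and supported in $\{z\in I'\}$. Subtract them from $A_2$, $A_3$ and~$h$. By \eqref{eq:profile}, \eqref{eq:drho} and $h=\Ot(1/m)$, the residual changes by $-\mathcal E+\Ot(m^{-n-1})$. After finitely many steps it is $\Ot(m^{-N-2})$. With Proposition~\ref{pro-balance}(1) and Lemma~\ref{lem-interior}, this proves~(3).

The displacement of $\log r$ is $m^{-1}h(m\theta,\theta,z)$. Up to logarithms, its size is $m^{-q-1}$ and its $C^q$ norm is~$m^{-1}$. Extending it with a fixed radial cut-off gives~(1) and the convergence in~$C^q$. Item~(2) follows from \eqref{eq:Wres}, \eqref{eq:w0} and the definition of~$\mathcal W_j$.

Finally, $w-w^0$ contains only angular orders of modulus at least~$3m/2$, and $\Sigma_m$ is a surface of revolution in $\{r<1\}$. Using~\eqref{eq:JA}, the bound $|J_n(y)|\le(|y|/2)^n/n!$ and the identity $2J_n'=J_{n-1}-J_{n+1}$, we get $\|e[w-w^0]\|=s_m\,O(m^{-\infty})$. Hence~(4).
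\end{proof}

\section{Failure of the factorisation method}
\label{sec-fail}
From now on, $q\ge2$ is a fixed integer and $p=4q+4$.

\subsection{Large Picard sums on a ball}

\begin{prpstn}
\label{pro-step}
Let $D$ satisfy Hypothesis~\ref{hyp:bands}, let $K\subset D_s$ be a closed ball of radius at most~$1/k$, and let $\Lambda>0$. Then there exist a smooth deformation~$D'$ of~$D$, arbitrarily small in~$C^q$, and a density~$g$, such that $D'$ satisfies Hypothesis~\ref{hyp:bands} with the same~$p$ and its far-field operator satisfies
\begin{equation}
\min_K|u_g|^2>\Lambda\,(|F|g\mid g).
\label{eq:step}
\end{equation}
\end{prpstn}
\begin{proof}
After a dilation, which changes~$k$ but preserves the assumptions, we have $a=1$. We apply~\S\ref{sec-waves} with
\[
N=30q+75,\qquad\delta=m^{-N},
\]
and with a band~$j_0$ on the component which contains~$K$. We take $\eta$ so small that $D^*$ is as close to~$D$ as required, and that $K\subset D_s^*$.

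\medbreak

We begin with the choice of the obstacle. Using a partition of unity, fix a vector field $V^*\in C_c^\infty(\R^3)^3$ with $V^*\cdot\nu>0$ on~$\Gamma_s^*$ and $V^*\cdot\nu<0$ on~$\Gamma_h^*$. Near the set $\{r=1,\ z\in I(\ell^*)\}$, we require $V^*=r\partial_r$ at the soft bands and $V^*=-r\partial_r$ at the hard ones. Let $\zeta(r)\in[0,1]$ be a fixed cut-off equal to~$1$ near $r=1$, with small support, and set
\[
V=V^*+2\zeta(r)\sum_{j\text{ even}}\kappa\bigl(m^{30}(z-z_j)\bigr)\,r\partial_r,\qquad
D_\sigma=(\mathrm{id}+\sigma V)(\widehat D^m),\quad0\le\sigma\le\delta .
\]
As $\delta m^{30q}\to0$, these obstacles converge to~$D^*$ in~$C^q$, and they satisfy Hypothesis~\ref{hyp:move}.

They also satisfy Hypothesis~\ref{hyp:bands}, with $a=1+\sigma$. Indeed, near $\{r=1,\ z\in I(\ell^*)\}$ the radius is multiplied by at most $1+\sigma$. The rest of~$\widehat D^m$ stays at a fixed distance from the cylinder. For $z$ close enough to any~$z_j$, the boundary of~$\widehat D^m$ contains the circle $r=1$, and the factor is exactly $1+\sigma$.

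We take $D'=D_\sigma$, with $\sigma$ given by Theorem~\ref{thm-coer}. Its boundary~$\Gamma'$ is within $o(m^{-2})$ of~$\partial D^m$, so that $\Sigma_m\subset D'\subset D_+^m$.

\medbreak

Next we choose the density. Let $g_m$ be given by Lemma~\ref{lem-runge} for the functions~$v_m$ of Lemma~\ref{lem-interior}, and let $g=g^0+m^{-q}g_m$. On~$K$, the wave $u^0$ is exponentially small, and $u_{g_m}-v_m=O(m^{-\infty})$ by interior regularity. With~\eqref{eq:u0}, this gives for large~$m$
\begin{equation}
\min_K|u_g|\ge\tfrac12m^{-q},\qquad\|g\|\le Cm^{1/4}/s_m .
\label{eq:gsize}
\end{equation}

Let us estimate~$Fg$. The function $U=u^0+m^{-q}v_m+w$ satisfies the boundary condition on $\partial\widehat D^m$ up to~$O(\delta)$. Within distance $C\delta$ of this surface, its derivatives of order at most~$2$ are $O(m^3)$. The displacement~$\sigma V$ is $O(\delta m^{30})$ in~$C^1$. Hence, on~$\Gamma'$,
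\[
\BC U=O(\delta m^{33})\quad\text{in }H^{1/2}(\Gamma_s')\times H^{-1/2}(\Gamma_h').
\]
The same bound holds for $\BC(u_g+w)$. Indeed, $u_{g_m}-v_m$ is $O(m^{-\infty})$ in $H^1(D')$, and it solves the Helmholtz equation in~$D_h'$, which controls its normal derivative there.

Thus $w_g-w$ is radiating, with boundary data $O(\delta m^{33})$ and a source $O(\delta)$ supported in a fixed ball. By Lemma~\ref{lem-unif}(1), its Cauchy data are $O(\delta m^{33})$ in $H^{1/2}(\Gamma')\times H^{-1/2}(\Gamma')$. We may therefore replace $w_g$ with~$w$ in~\eqref{eq:pair}, at the cost of $C\delta m^{33}\|u_f\|_{H^1(D')}$. Green's formula in $\Omega_m\cap D'$ then moves the integral to~$\Sigma_m$, at the cost of $C\delta\|u_f\|_{L^2(D')}$. The integral over~$\Sigma_m$ is $(e[w]\mid f)$. So Proposition~\ref{pro-ripple}(4) yields
\begin{equation}
|(Fg\mid f)|\le C\delta m^{33}\|u_f\|_{H^1(D')}+Cs_m\,m^{(3-p)/2}\|f\|,\qquad\forall f\in L^2(\Sph).
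\label{eq:quasi}
\end{equation}

\medbreak

We conclude by coercivity. Set $X=(|F|g\mid g)$ and $f=\sum_n\frac{\lambda_n}{|\lambda_n|}(g\mid\psi_n)\psi_n$. Then
\[
(Fg\mid f)=(|F|f\mid f)=X,\qquad\|f\|=\|g\|.
\]
Inserting \eqref{eq:coer} and~\eqref{eq:gsize} in~\eqref{eq:quasi}, we find
\[
X\le C\delta^{1/2}m^{37}\bigl(X+\ee^{-m^2}\|g\|^2\bigr)^{1/2}+Cm^{7/4-p/2}.
\]
By Stirling's formula, $\ee^{-m^2}\|g\|^2=O(m^{-\infty})$. Young's inequality and the values of $\delta$ and~$p$ give
\[
X\le C\bigl(\delta m^{74}+m^{7/4-p/2}\bigr)\le Cm^{-2q-1/4}.
\]
In view of~\eqref{eq:gsize}, the inequality~\eqref{eq:step} holds for large~$m$.
\end{proof}

\subsection{The counterexample}

\begin{thrm}
\label{thm-main}
Let $k>0$, let $q\ge2$ be an integer, and let $D^0$ satisfy Hypothesis~\ref{hyp:bands} with $p=4q+4$. Arbitrarily $C^q$-close to~$D^0$, there exists a non-resonant mixed obstacle $D=D_s\cup D_h$ of class~$C^q$ such that
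\[
\Pic(x)=\infty,\qquad\forall x\in D_s .
\]
In particular, the characterisation~\eqref{eq:test} fails for an obstacle of class~$C^q$ with one sound-soft and one sound-hard component.
\end{thrm}
\begin{proof}
Let $(K_i)_{i\ge1}$ list the closed balls with rational centre and rational radius at most~$1/k$, each of them infinitely often. We construct smooth diffeomorphisms~$\Phi_i$ such that $\Phi_i(D^0)$ satisfies Hypothesis~\ref{hyp:bands}. At the same time we construct nested closed balls~$\mathcal O_i$ for the $C^q$ distance, centred at~$\Phi_i$, with positive radii at most~$2^{-i}$.

Let $\Phi_0=\mathrm{id}$. Take $\mathcal O_0$ as small as desired, and such that all its elements are diffeomorphisms giving non-resonant obstacles. Suppose $\Phi_{i-1}$ and~$\mathcal O_{i-1}$ are given. If $K_i\not\subset\Phi_{i-1}(D_s^0)$, we keep the centre and halve the radius. Otherwise we apply Proposition~\ref{pro-step} to $\Phi_{i-1}(D^0)$, with $K=K_i$ and $\Lambda=i$. This gives $\Phi_i$ in the interior of~$\mathcal O_{i-1}$, and a density~$g_i$, with
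\begin{equation}
\min_{K_i}|u_{g_i}|^2>i\,(|F|g_i\mid g_i).
\label{eq:stage}
\end{equation}
The left-hand side does not depend on the obstacle. The right-hand side depends on it continuously, by Lemma~\ref{lem-unif} and the norm continuity of $F\mapsto|F|$. So we may choose $\mathcal O_i\subset\mathcal O_{i-1}$ such that \eqref{eq:stage} holds throughout~$\mathcal O_i$.

The $\Phi_i$ converge in~$C^q$ to a diffeomorphism~$\Phi$ which belongs to every~$\mathcal O_i$. Let $D=\Phi(D^0)$ and $x\in D_s$. Some ball~$K$ of the list satisfies $x\in K\subset D_s$, and then $K\subset\Phi_{i-1}(D_s^0)$ for all large~$i$. Hence the far-field operator of~$D$ satisfies~\eqref{eq:stage} for infinitely many indices with $K_i=K$. By~\eqref{eq:lower}, $\Pic(x)=\infty$. The last assertion follows from Remark~\ref{rmq-examples}.
\end{proof}

\begin{rmrk}
The variant of the method based on $F_\#=|\Re F|+|\Im F|$, see~\cite{KiGr08}, fails for the same obstacles. As $F$ is normal, $F_\#$ has the eigenfunctions~$\psi_n$, with eigenvalues between $|\lambda_n|$ and $\sqrt2\,|\lambda_n|$.
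\end{rmrk}

\begin{rmrk}
The number of bands grows with~$q$, while two parts at positive distance from each other can alternate only finitely many times. This is why the proof does not cover $C^\infty$ boundaries. Nor does the theorem say that typical obstacles are missed. The examples are finely tuned, and the divergence comes from the tail of the spectrum, so they do not conflict with the numerical experience reported in~\cite{KiGr08}.
\end{rmrk}

\end{document}
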